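\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amssymb,amsthm,amsmath}
\newcommand{\mld}{\mathrm{mld}}
\newcommand{\hmld}{\widehat{\mathrm{mld}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fm}{\mathfrak m}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Question}[Theorem]{Question}
\theoremstyle{definition}
\newtheorem{exmp}[Theorem]{Example}
\newtheorem{say}[Theorem]{}

\begin{document}

\title[High Mather minimal log discrepancy in large dimension]{Singularities with high Mather minimal log discrepancy in large dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper studies $d$-dimensional singularities with Mather minimal log discrepancy $d-c$, for arbitrary $c$, and proves estimates that do not depend on $d$. For $c=1$, Ishii and Reguera showed that such a singularity is controlled by its general surface section. We prove that for every $c$ the general $j$-dimensional section is log canonical up to a relative error $e^{-j/c}$ in the threshold. An isolated complete intersection singularity that is unchanged by perturbations of order $\rho$ has the same value of $c$ as its general sections of dimension at least $c+2c\log(\rho-1)$. The tangent vectors of $m$-jets fill a cone of dimension at least $d-c-2c\log m$. We remove the logarithm from the bound on sections when the relevant valuation has bounded complexity.
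\end{abstract}

\maketitle

\section{Introduction}
\noindent
Let $X$ be a variety of dimension $d$ over an algebraically closed field $k$ of characteristic zero, let $B$ be an effective $\mathbb R$-Cartier divisor on $X$, and let $x\in X$ be a closed point. The Mather minimal log discrepancy $\hmld(x;X,\mathcal J_XB)$ with respect to the Jacobian ideal was introduced in [Is1] and [DD]. It is at most $d$, and on a normal local complete intersection it is the usual minimal log discrepancy. We call
$$c=d-\hmld(x;X,\mathcal J_XB)$$
the {\it deficiency} of the pair at $x$. It vanishes only at non-singular points outside $B$.

Ishii and Reguera [IR1] classified the pairs with $c\leq 1$. The singular ones are the compound Du Val points, the normal crossing double points and the pinch points. Thus, however large $d$ is, such a singularity can be recognized on a general surface section. This suggests the following question.

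\begin{Question}\label{question}
Is every singularity of deficiency $c$ compound, in the sense that a general linear section of some dimension bounded in terms of $c$ alone still has deficiency $c$?
\end{Question}

The proof in [IR1] goes through normal forms of double points, and there are no such lists for general $c$. The later papers [IR2] and [Is2] ask how many jets are needed to compute the Mather minimal log discrepancy, with bounds that may depend on $d$. For the usual minimal log discrepancy, Kawakita [Ka] studied general hyperplane sections by the Riemann--Roch theorem, and Landi [La] has recently proved Shokurov's inequality $c\geq0$. I know of no result in the literature that controls the sections uniformly in $d$ for arbitrary $c$.

We fix the following notation. Embed a neighborhood of $x$ in a non-singular variety $A$ whose dimension $N=d+r$ is the embedding dimension of $X$ at $x$. Let $\fm$ be the maximal ideal of $x$ in $A$ and let $I$ be the ideal of $X$. Lift the equations of $B$ to obtain an $\mathbb R$-ideal $\fb$ on $A$, and put
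$$\fa=I^r\fb .$$
Then $\mld(x;A,\fa)=d-c$ by inversion of adjunction. We assume throughout that $0<c\leq d$. Logarithms are natural, and $\log^+=\max\{\log,0\}$. The main result is the following.

\begin{Theorem}\label{main}
Let $v$ be a divisorial valuation over $A$ with center $x$ and log discrepancy $a(v)$. Then for $0\leq\tau<1$ we have
\begin{equation}\label{eq:main}
\frac{a(v)-\tau\, v(\fa)}{v(\fm)}\ \geq\ N-r\tau-c\log\frac1{1-\tau}.
\end{equation}
In particular, putting $h=v(\fa)/v(\fm)-r$, we have
\begin{equation}\label{eq:main2}
\frac{a(v)-v(\fa)}{v(\fm)}\ \geq\ d-c-c\log^+\frac hc .
\end{equation}
\end{Theorem}

The definition of $c$ gives only $a(v)-v(\fa)\geq d-c$. Each hyperplane section lowers this quantity by $v(\fm)$, so what one needs is a lower bound proportional to $v(\fm)$. The theorem provides one.

By a general $j$-dimensional section we mean $X\cap L$, where $L\subset A$ is cut out by $d-j$ general hyperplanes through $x$ and $1\leq j\leq d$. The first corollary answers Question \ref{question} up to an exponentially small change of the exponent.

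\begin{Corollary}\label{sections}
Let $X\cap L$ be a general $j$-dimensional section.
\begin{enumerate}
\item[(i)] The log canonical threshold of $(L,\fa|_L)$ at $x$ is at least $1-e^{-j/c}$.
\item[(ii)] If $0\leq \tau<1$ and $j\geq c+2c\log\frac1{1-\tau}$, then
$$\mld(x;L,\fa^\tau|_L)=\mld(x;A,\fa^\tau)-(d-j).$$
\end{enumerate}
\end{Corollary}

The next two corollaries involve no change of exponent.

\begin{Corollary}\label{icis}
Let $B=0$, and let $(X,x)$ be an isolated complete intersection singularity defined by $f_1,\ldots,f_r$. Let $\rho\geq2$ be an integer such that adding elements of $\fm^\rho$ to the $f_i$ never changes the formal isomorphism class. Then a general $j$-dimensional section has deficiency $c$ whenever
$$j\geq c+2c\log(\rho-1).$$
\end{Corollary}

\begin{Corollary}\label{jets}
For $m\geq1$, the tangent vectors at $x$ that extend to $m$-jets on $X$ form a set of dimension at least $d-c-2c\log m$.
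\end{Corollary}

For comparison, counting the equations of the jets of a complete intersection gives a loss that is linear in $m$.

Finally, we give a condition under which there is no logarithm. We say that a divisorial valuation $v$ with center $x$ has {\it complexity at most $\gamma$} if it is a log canonical place of some log canonical pair $(A,\prod\fc_i^{e_i})$ with $\fc_i\subset\fm$ and $\sum e_i\geq N-\gamma$. This is modeled on Shokurov's complexity of a log pair. For example, a valuation that is monomial in some coordinates has complexity $0$.

\begin{Theorem}\label{complexity}
Let $t$ be the minimum of $(a(v)-v(\fa))/v(\fm)$ over the divisorial valuations with center $x$. Suppose that it is attained by a valuation of complexity at most $\gamma$. Then
$$t\geq d-2c-\gamma-\frac r{25}.$$
Moreover, $\mld(x;L,\fa|_L)=j-c$ for a general section of dimension $j\geq 4c+2\gamma$.
\end{Theorem}

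I have not been able to remove the logarithm in general, so Question \ref{question} is not completely settled here. For the usual minimal log discrepancy, the results apply only to local complete intersections.

The proofs use no classification. We degenerate a smooth curve to a node, and thereby split a family of jets into two families whose codimensions we control. Applied to a log canonical place, this produces a much smaller valuation, to which we apply the definition of $c$. The outcome is a differential inequality in $\tau$, and its integral is (\ref{eq:main}).

\section{Preliminaries on arcs and Mather discrepancy}

\begin{say}
An $\mathbb R$-ideal is a formal product $\fc=\prod\fc_i^{e_i}$ of non-zero ideals with $e_i\in\mathbb R_{\geq0}$. We discard the factors that are trivial at $x$, so all ideals are contained in $\fm$. If $r=0$, the factor $I^r$ and all terms involving $I$ are omitted.

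From now on a {\it valuation} means $v=q\,\ord_E$, where $q$ is a positive integer and $E$ is a prime divisor over $A$ with center $x$. We put
$$a(v)=q(k_E+1),\qquad v(\fc)=\sum e_iv(\fc_i).$$
Suppose that $\mld(x;A,\fc)\geq0$. Then $(A,\fc)$ is log canonical near $x$, and
$$a(v)-v(\fc)\geq\mld(x;A,\fc)$$
for every valuation $v$. We call $v$ a {\it log canonical place} if $a(v)=v(\fc)$. The log canonical threshold of $\fm$ with respect to $(A,\fc)$ is
$$t(\fc)=\min_v\frac{a(v)-v(\fc)}{v(\fm)} .$$
On any log resolution of $\fm$ and the $\fc_i$, this minimum is attained by one of the finitely many divisors lying over $x$. We have $0\leq t(\fc)\leq\mld(x;A,\fc)$.
\end{say}

\begin{say}
{\it Contact loci.} Let $\fc_1,\ldots,\fc_n\subset\fm$ be non-zero ideals and let $\mathbf m=(m_1,\ldots,m_n)$ be a vector of positive integers. Consider the arcs on $A$ with center $x$ along which each $\fc_i$ vanishes to order at least $m_i$. We denote the codimension of this set in $A_\infty$ by $\kappa(\mathbf m)$. Then
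\begin{equation}\label{eq:contact}
\kappa(\mathbf m)=\min\{a(v)\mid v(\fc_i)\geq m_i\ \text{for all } i\}.
\end{equation}
This is the description of contact loci in [ELM], \S2. Indeed, on a log resolution, the arcs with contact orders $\nu_l$ along the divisors $E_l$ map onto a set of codimension $\sum\nu_l(k_{E_l}+1)$. This number is the least log discrepancy of a valuation taking the values $\nu_l$ on the $E_l$.
\end{say}

\begin{say}
{\it Inversion of adjunction.} By [Is1], Proposition 3.10 and [DD], Theorem 4.10, we have
$$\hmld(x;X,\mathcal J_XB)=\mld(x;A,I^r\fb).$$
Therefore every valuation $w$ satisfies
\begin{equation}\label{eq:def}
a(w)-r\,w(I)-w(\fb)\geq d-c .
\end{equation}
Since $I\subset\fm^2$, the choice $w=\ord_x$ gives $N-2r\geq d-c$, that is,
\begin{equation}\label{eq:r}
r\leq c .
\end{equation}

We also use inversion of adjunction on a non-singular variety [EMY]. If $H\subset A$ is a non-singular divisor through $x$ on which no factor of $\fc$ vanishes identically, then
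$$\mld(x;H,\fc|_H)=\mld(x;A,\fc\cdot\mathcal O_A(-H)).$$
For a general hyperplane $H$ through $x$, the right hand side equals $\mld(x;A,\fc\,\fm)$, by Bertini's theorem on a log resolution. Hence, for $L$ general of codimension $s<N$ through $x$,
\begin{equation}\label{eq:section}
\mld(x;L,\fc|_L)=\mld(x;A,\fc\,\fm^s).
\end{equation}
\end{say}

\begin{Lemma}\label{bertini}
Let $(A,\fc)$ be log canonical at $x$, and let $L$ be general of codimension $s<N$ through $x$.
\begin{enumerate}
\item[(i)] If $s\leq t(\fc)$, then $(L,\fc|_L)$ is log canonical at $x$.
\item[(ii)] If $2t(\fc)-s\geq\mld(x;A,\fc)$, then $\mld(x;L,\fc|_L)=\mld(x;A,\fc)-s$.
\end{enumerate}
\end{Lemma}

{\it Proof:} Assertion (i) is immediate from (\ref{eq:section}). In (ii), the inequality $\leq$ follows from (\ref{eq:section}) because $v(\fm)\geq1$.

For the other inequality we must show that
$$a(v)-v(\fc)-s\,v(\fm)\geq\mld(x;A,\fc)-s$$
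for every $v$. This is clear if $v(\fm)=1$. Since $t(\fc)\leq \mld(x;A,\fc)$, the hypothesis gives $s\leq t(\fc)$. So if $v(\fm)\geq2$, the left hand side is at least
$$v(\fm)(t(\fc)-s)\geq 2t(\fc)-2s\geq\mld(x;A,\fc)-s.\qquad\Box$$

\section{Splitting of jets}

In this section $\fc_1,\ldots,\fc_n\subset\fm$ are arbitrary non-zero ideals, and vectors are rounded componentwise. The next proposition combines two known ideas. The first is that a curvilinear scheme degenerates to a scheme supported on two axes (cf.\ [Br]). The second is that every component of a contact locus centered at $x$ contains the constant jet, so that semicontinuity of dimension can be applied there ([Mu], [EMY]).

\begin{Proposition}\label{split}
For every rational number $\varphi$ with $0<\varphi<1$, we have
$$\kappa(\lceil\varphi\mathbf m\rceil)+\kappa(\lceil(1-\varphi)\mathbf m\rceil)\leq\kappa(\mathbf m)+N .$$
\end{Proposition}

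{\it Proof:} Fix an integer $\ell\geq\max m_i$ and put $\Lambda=k[T]/(T^\ell)$. The contact loci in the statement depend only on the $\fc_i$ modulo $\fm^\ell$. After choosing formal coordinates and truncating, we may assume that $A=\mathbb A^N$, that $x=0$, and that the $\fc_i$ are generated by polynomials.

For a vector $\mathbf m'$ with entries between $1$ and $\ell$, let $W(\mathbf m')\subset\Lambda^N$ be the closed set of jets with center $0$ along which each $\fc_i$ vanishes to order at least $m_i'$. Its codimension is $\kappa(\mathbf m')$. Choose an irreducible component $W$ of $W(\mathbf m)$ of codimension $\kappa(\mathbf m)$. It is closed and stable under $T\mapsto\lambda T$ for $\lambda\in k^*$. Hence $0\in W$.

Write $\varphi=\beta/(\alpha+\beta)$ with positive integers $\alpha,\beta$. We consider the curves $yz=\varepsilon^{\alpha+\beta}$ with the marked points $(\varepsilon^\alpha,\varepsilon^\beta)$. Let $V$ be the vector space of $N$-tuples of linear combinations of
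$$1,\ y,\ldots,y^{\ell-1},\ z,\ldots,z^{\ell-1}.$$
For $\varepsilon\neq0$, taking the jet at the marked point defines a linear map
$$\mathrm{ev}_\varepsilon:V\to\Lambda^N,\qquad 
P\mapsto P\Big(\varepsilon^\alpha+T,\ \frac{\varepsilon^{\alpha+\beta}}{\varepsilon^\alpha+T}\Big).$$
It is surjective, as one sees from the polynomials in $y$. Therefore
$$Z^\circ=\{(P,\varepsilon)\in V\times\mathbb G_m\mid \mathrm{ev}_\varepsilon(P)\in W\}$$
is irreducible of codimension $\kappa(\mathbf m)$.

Let $Z$ be the closure of $Z^\circ$ in $V\times\mathbb A^1$, and let $Z_0\subset V$ be its fiber over $\varepsilon=0$. As $\{0\}\times\mathbb G_m\subset Z^\circ$, the fiber $Z_0$ is not empty. By Krull's theorem it has codimension $\kappa(\mathbf m)$ in $V$.

The map $P\mapsto(P(T,0),P(0,T))$ identifies $V$ with a linear subspace of codimension $N$ in $\Lambda^N\times\Lambda^N$. So it is sufficient to prove the following.

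\medskip\noindent
{\bf Claim.} If $P\in Z_0$, then $P(T,0)\in W(\lceil\varphi\mathbf m\rceil)$ and $P(0,T)\in W(\lceil(1-\varphi)\mathbf m\rceil)$.
\medskip

Choose a $k[[\sigma]]$-point $(\widetilde P,\varepsilon)$ of $Z$ whose closed point is $(P,0)$ and whose generic point lies in $Z^\circ$. Let $\nu$ be the $\sigma$-adic valuation, normalized by $\nu(\varepsilon)=1$. Let $f$ be either a generator of $\fc_i$, in which case we put $m=m_i$, or a coordinate function, in which case we put $m=1$. Modulo $yz-\varepsilon^{\alpha+\beta}$ we can write
$$f(\widetilde P)=\sum_{l\geq0}p_ly^l+\sum_{l>0}q_lz^l,\qquad p_l,q_l\in k[[\sigma]],$$
with finite sums. Then $f(P(T,0))=\sum p_l(0)T^l$. Let $\omega$ be the order of this polynomial. We show that $\omega\geq\varphi m$, and we may assume that $\omega$ is finite.

Substitute $y=\varepsilon^\alpha u$ and $z=\varepsilon^\beta u^{-1}$. We obtain the Laurent polynomial
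$$G(u)=\sum_{l\geq0}p_l\,\varepsilon^{\alpha l}u^l+\sum_{l>0}q_l\,\varepsilon^{\beta l}u^{-l}.$$
By the definition of $Z^\circ$, it is divisible by $(u-1)^m$. Let $\nu_0$ be the least valuation of a coefficient of $G$. Since $p_\omega$ is a unit, we have $\nu_0\leq\alpha\omega$.

Divide $G$ by a coefficient of valuation $\nu_0$ and reduce modulo $\sigma$. The result is a non-zero element $\overline G\in k[u,u^{-1}]$. It is still divisible by $(u-1)^m$, because this polynomial is monic. All exponents occurring in $\overline G$ lie between $-\nu_0/\beta$ and $\nu_0/\alpha$. Hence
$$m\leq\frac{\nu_0}\alpha+\frac{\nu_0}\beta\leq\omega\,\frac{\alpha+\beta}\beta=\frac\omega\varphi .$$
For the coordinate functions, this says that $P(T,0)$ has center $0$. For the generators of the $\fc_i$, it gives the required contact orders. The assertion on $P(0,T)$ follows by exchanging $(y,\alpha)$ and $(z,\beta)$. $\Box$

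\medskip
In the following statement some of the exponents may be zero. This allows us to keep track of additional ideals.

\begin{Theorem}\label{rounding}
Let $(A,\prod\fc_i^{e_i})$ be log canonical at $x$, and let $v$ be a log canonical place with center $x$. Then for every real $\theta>0$ there is a valuation $w$ such that $w(\fc_i)\geq\lceil\theta v(\fc_i)\rceil$ for all $i$ and
$$a(w)\leq N+\sum_ie_i\big(\lceil\theta v(\fc_i)\rceil-1\big).$$
\end{Theorem}

{\it Proof:} Put $j_i=\lceil\theta v(\fc_i)\rceil-1$. After decreasing $\theta$ slightly, we may assume that $\theta$ is rational and that $j_i<\theta v(\fc_i)<j_i+1$ for all $i$. Take an integer $q>\theta$, and put $m_i=q\,v(\fc_i)$ and $\varphi=\theta/q$. Then
$$\lceil\varphi m_i\rceil=j_i+1,\qquad\lceil(1-\varphi)m_i\rceil=m_i-j_i .$$
Applying (\ref{eq:contact}) to the valuation $qv$, we get
$$\kappa(\mathbf m)\leq q\,a(v)=\sum e_im_i .$$
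On the other hand, (\ref{eq:contact}) and log canonicity give
$$\kappa(\lceil(1-\varphi)\mathbf m\rceil)\geq\sum e_i(m_i-j_i).$$
By Proposition \ref{split}, it follows that $\kappa(\lceil\varphi\mathbf m\rceil)\leq N+\sum e_ij_i$. One more application of (\ref{eq:contact}) yields $w$. $\Box$

\section{General sections of singularities of small deficiency}

We return to the notation of the introduction, and write $\fb=\prod\fb_i^{b_i}$. For $0\leq\tau\leq1$ we put $t(\tau)=t(\fa^\tau)$.

\medskip
{\it Proof of Theorem \ref{main}:} One log resolution computes $t(\tau)$ for all $\tau$. Thus $t$ is the minimum of finitely many affine functions, and $t(0)=N$.

Let $\tau\in(0,1)$ be a point where $t$ is differentiable, let $v$ be a valuation computing $t(\tau)$, and put $\mu=v(\fm)$. Then $t'(\tau)=-v(\fa)/\mu$, and $v$ is a log canonical place of the log canonical pair
$$\big(A,\ I^{\tau r}\,\fb^{\tau}\,\fm^{t(\tau)}\big).$$
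We apply Theorem \ref{rounding} to this pair with $\theta=1/\mu$. Since $\lceil\theta v(\fm)\rceil-1=0$, the factor $\fm^{t(\tau)}$ contributes nothing to the bound. This is why the estimate does not depend on the dimension. Put
$$j_0=\lceil v(I)/\mu\rceil-1,\qquad j_i=\lceil v(\fb_i)/\mu\rceil-1 .$$
We obtain a valuation $w$ with
$$w(I)\geq j_0+1,\qquad w(\fb_i)\geq j_i+1,\qquad a(w)\leq N+\tau\Big(rj_0+\sum b_ij_i\Big).$$
Substituting these inequalities into (\ref{eq:def}) and using $N-r=d$, we have
$$d-c\leq d-\sum b_i-(1-\tau)\Big(rj_0+\sum b_ij_i\Big).$$
Therefore
$$c\geq(1-\tau)\Big(rj_0+\sum b_i(j_i+1)\Big)\geq(1-\tau)\Big(\frac{v(\fa)}\mu-r\Big).$$
In other words,
$$-t'(\tau)\leq r+\frac c{1-\tau}$$
outside a finite set. Integrating from $0$, we obtain
\begin{equation}\label{eq:t}
t(\tau)\geq N-r\tau-c\log\frac1{1-\tau}\qquad(0\leq\tau<1),
\end{equation}
which is (\ref{eq:main}).

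Now let $v$ be any valuation and let $h=v(\fa)/v(\fm)-r$. By (\ref{eq:t}),
$$\frac{a(v)-v(\fa)}{v(\fm)}\geq t(\tau)-(1-\tau)(h+r)\geq d-(1-\tau)h-c\log\frac1{1-\tau}.$$
Taking $\tau=0$ if $h\leq c$, and $1-\tau=c/h$ otherwise, we get (\ref{eq:main2}). $\Box$

\medskip
{\it Proof of Corollary \ref{sections}:} For $\tau=1-e^{-j/c}$, inequality (\ref{eq:t}) gives $t(\tau)\geq d-j$. So (i) follows from Lemma \ref{bertini} (i).

Under the hypothesis of (ii), inequalities (\ref{eq:t}) and (\ref{eq:r}) give
$$2t(\tau)-(d-j)\geq d+j-2c\log\frac1{1-\tau}\geq d+c\geq N\geq\mld(x;A,\fa^\tau).$$
Hence Lemma \ref{bertini} (ii) applies. $\Box$

\medskip
{\it Proof of Corollary \ref{icis}:} Put $t_0=d-c-c\log(\rho-1)$. It is non-negative, because $j\leq d$. We first show that $t(1)\geq t_0$.

Let $I'=I+\fm^\rho$. Every valuation satisfies $v(I')\leq v(I)$ and $v(I')\leq\rho\,v(\fm)$. Define $\tau$ by $1-\tau=1/(\rho-1)$. By (\ref{eq:t}) and (\ref{eq:r}),
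$$\frac{a(v)-r\,v(I')}{v(\fm)}\geq t(\tau)-(1-\tau)r\rho\geq d-r-c\log(\rho-1)\geq t_0 .$$
Thus $(A,(I')^r\fm^{t_0})$ is log canonical at $x$.

Let $F_1,\ldots,F_r$ be general linear combinations of the $f_i$ and of generators of $\fm^\rho$. By Bertini's theorem on a log resolution of $I'\fm$, the pair $(A,(F_1\cdots F_r)\,\fm^{t_0})$ is log canonical at $x$. Hence so is $(A,(F_1,\ldots,F_r)^r\,\fm^{t_0})$.

After an invertible linear change of the $F_i$, we have $F_i-f_i\in\fm^\rho$. So the $F_i$ define a germ formally isomorphic to $(X,x)$. As $N$ is the embedding dimension, the isomorphism lifts to an automorphism of $\widehat{\mathcal O}_{A,x}$. By (\ref{eq:contact}), log canonicity is invariant under such automorphisms. Therefore $(A,I^r\fm^{t_0})$ is log canonical at $x$, that is, $t(1)\geq t_0$.

It follows that
$$2t(1)-(d-j)\geq d+j-2c-2c\log(\rho-1)\geq d-c .$$
By Lemma \ref{bertini} (ii), we have $\mld(x;L,I^r|_L)=j-c$. By inversion of adjunction, this is the Mather minimal log discrepancy of $X\cap L$ with respect to its Jacobian ideal. $\Box$

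\medskip
{\it Proof of Corollary \ref{jets}:} We may assume that $r>0$. Let $X_m^0$ be the space of $m$-jets on $X$ with center $x$. The closure of the jets over the non-singular locus has dimension $(m+1)d$ and contains the constant jet at $x$. Hence $X_m^0$ has an irreducible component $Y$ of dimension at least $md$ through the constant jet.

Consider the truncation $Y\to T_xX$. Its fiber $Y_0$ over $0$ is not empty. It consists of jets along which $I$ vanishes to order at least $m+1$ and $\fm$ vanishes to order at least $2$. By (\ref{eq:contact}), the codimension of $Y_0$ in $A_m$ is at least $\tau r(m+1)+2t(\tau)$. So (\ref{eq:t}) gives
$$\dim Y_0\leq(m-1)(N-\tau r)+2c\log\frac1{1-\tau}.$$
Taking $\tau=1-1/m$, we obtain $\dim Y_0\leq(m-1)d+r+2c\log m$. Therefore the image of $Y$ has dimension at least
$$\dim Y-\dim Y_0\geq d-r-2c\log m\geq d-c-2c\log m.\qquad\Box$$

\medskip
To prove Theorem \ref{complexity}, we average Theorem \ref{rounding} over $\theta$. For a function $g$ on $(0,1]$, put
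$$\langle g\rangle=\int_0^1g(\theta)(1-\cos2\pi\theta)\,d\theta .$$
Then $\langle1\rangle=1$ and $\langle\theta\rangle=1/2$. This weight comes from the Beurling--Selberg minorant of an interval (see [Va]), which also appears in the one-dimensional sphere packing bound of [CE].

\begin{Lemma}\label{average}
For real $y\geq1$ we have $\langle\lceil\theta y\rceil\rangle\leq\frac{y+1}2$. For $y\geq2$ we also have $\langle\lceil\theta y\rceil\rangle\geq\frac{y+1}2-\frac1{50}$.
\end{Lemma}

{\it Proof:} Let $F$ be the even function supported on $[-1,1]$ given by
$$F(s)=\int_s^1(1-\cos2\pi\theta)\,d\theta=1-s+\frac{\sin2\pi s}{2\pi}\qquad(0\leq s\leq1).$$
The number $\lceil\theta y\rceil$ counts the integers $l\geq0$ with $\theta>l/y$. Hence $\langle\lceil\theta y\rceil\rangle=\sum_{l\geq0}F(l/y)$. The Fourier transform of $F$ is
$$\widehat F(\xi)=\frac{\sin^2\pi\xi}{\pi^2\xi^2(1-\xi^2)},$$
so the Poisson summation formula gives
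$$2\langle\lceil\theta y\rceil\rangle-1=y+2y\sum_{l\geq1}\widehat F(ly).$$
For $y\geq1$ all terms of the last sum are non-positive. For $y\geq2$ we have $l^2y^2-1\geq3l^2$, and therefore
$$2y\sum_{l\geq1}|\widehat F(ly)|\leq\frac1{3\pi^2}\sum_{l\geq1}\frac1{l^4}=\frac{\pi^2}{270}<\frac1{25}.\qquad\Box$$

\medskip
{\it Proof of Theorem \ref{complexity}:} Let $v$ compute $t=t(1)$ and be a log canonical place of $(A,\prod\fc_i^{e_i})$, where $\sum e_i\geq N-\gamma$. Put $\mu=v(\fm)$ and $y_i=v(\fc_i)/\mu$. Then
$$y_i\geq1,\qquad\sum e_iy_i=a(v)/\mu,\qquad v(I)/\mu\geq2 .$$
Add $I$ and the factors of $\fb$ to the list of the $\fc_i$, with exponent zero. Apply Theorem \ref{rounding} with $\theta/\mu$ in place of $\theta$, and substitute the resulting valuation into (\ref{eq:def}). For every $\theta\in(0,1]$ we obtain
$$d-c\leq N+\sum e_i\big(\lceil\theta y_i\rceil-1\big)-r\Big\lceil\frac{\theta v(I)}\mu\Big\rceil-\frac{\theta v(\fb)}\mu .$$
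Taking the average and using Lemma \ref{average}, we have
\begin{align*}
d-c&\leq N+\frac12\Big(\frac{a(v)}\mu-N+\gamma\Big)-\frac r2\Big(\frac{v(I)}\mu+1\Big)+\frac r{50}-\frac{v(\fb)}{2\mu}\\
&=\frac{d+t+\gamma}2+\frac r{50}.
\end{align*}
This is the first assertion.

If $j\geq4c+2\gamma$, then by (\ref{eq:r})
$$2t-(d-j)\geq d-\frac{2r}{25}\geq d-c .$$
The second assertion now follows from Lemma \ref{bertini} (ii). $\Box$

\begin{exmp}
Let $c$ be a positive integer, let $B=0$, and let $X$ be the cone over a non-singular projective hypersurface of degree $c+1\leq N$. The blow-up of the vertex is a log resolution of $(A,I)$. The deficiency is $c$, and $t(\tau)=N-\tau-c\tau$. The two sides of (\ref{eq:t}) agree to first order at $\tau=0$. So the coefficient of the logarithm in (\ref{eq:main}) cannot be decreased.
\end{exmp}

\begin{exmp}
Let $S$ be the $\mathbf E_8$ surface singularity. Its minimal log discrepancy is $1$, and the log canonical threshold of its maximal ideal is $1/6$. Both invariants are additive for products. Hence, for a positive integer $c\leq d/2$, the variety $X=S^c\times\mathbb A^{d-2c}$ has deficiency $c$ and $t=d-\frac{11}6c$.

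The threshold is computed by the monomial valuation with weights $(15,10,6)$ on each copy of $S$ and weight $6$ on the remaining coordinates. So $\gamma=0$. Since $r=c$, Theorem \ref{complexity} gives $t\geq d-\frac{51}{25}c$ here. The constant $\frac{51}{25}$ in this bound therefore cannot be replaced by anything smaller than $\frac{11}6$.
\end{exmp}

\vskip.5truecm
\noindent
{\bf References.}
\begin{itemize}
\item[{[Br]}] J. Brian\c con, {\em Description de $\mathrm{Hilb}^n\mathbb C\{x,y\}$}, Invent. Math. 41, 45--89 (1977).
\item[{[CE]}] H. Cohn and N. Elkies, {\em New upper bounds on sphere packings I}, Ann. of Math. 157, 689--714 (2003).
\item[{[DD]}] T. de Fernex and R. Docampo, {\em Jacobian discrepancies and rational singularities}, J. Eur. Math. Soc. 16, 165--199 (2014).
\item[{[ELM]}] L. Ein, R. Lazarsfeld and M. Musta\c t\u a, {\em Contact loci in arc spaces}, Compos. Math. 140, 1229--1244 (2004).
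\item[{[EMY]}] L. Ein, M. Musta\c t\u a and T. Yasuda, {\em Jet schemes, log discrepancies and inversion of adjunction}, Invent. Math. 153, 519--535 (2003).
\item[{[Is1]}] S. Ishii, {\em Mather discrepancy and the arc spaces}, Ann. Inst. Fourier 63, 89--111 (2013).
\item[{[Is2]}] S. Ishii, {\em Finite determination conjecture for Mather--Jacobian minimal log discrepancies and its applications}, Eur. J. Math. 4, 1433--1475 (2018).
\item[{[IR1]}] S. Ishii and A. J. Reguera, {\em Singularities with the highest Mather minimal log discrepancy}, Math. Z. 275, 1255--1274 (2013).
\item[{[IR2]}] S. Ishii and A. J. Reguera, {\em Singularities in arbitrary characteristic via jet schemes}, in Hodge Theory and $L^2$-Analysis, 419--449 (2017), arXiv:1510.05210.
\item[{[Ka]}] M. Kawakita, {\em Towards boundedness of minimal log discrepancies by the Riemann--Roch theorem}, Amer. J. Math. 133, 1299--1311 (2011).
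\item[{[La]}] A. Landi, {\em Minimal log discrepancies are lower semicontinuous and bounded}, preprint (2026), arXiv:2611.30971.
\item[{[Mu]}] M. Musta\c t\u a, {\em Singularities of pairs via jet schemes}, J. Amer. Math. Soc. 15, 599--615 (2002).
\item[{[Va]}] J. D. Vaaler, {\em Some extremal functions in Fourier analysis}, Bull. Amer. Math. Soc. 12, 183--216 (1985).
\end{itemize}

\end{document}
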